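\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\LLx}{\mathbb{L}^{\times}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\f}[1]{\mathbb{F}_{#1}}
\newcommand{\Sem}{\mathcal{S}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Norm}{\mathsf{N}}
\newcommand{\GLEQ}{\approx_{\mathfrak{L}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Biprojective APN functions]{A short proof of the classification of
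$(q,q)$-biprojective APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"olo\u{g}lu classified the $(q,q)$-biprojective almost perfect nonlinear (APN)
functions over $\LL\times\LL$, where $\LL=\f{2^l}$, under the two-sided action of
$\GL(2,\LL)$: they are Gold functions or, for $l=3$, Kim functions. His proof
depends on the Dillon--Dobbertin difference sets and on the classification of
fractional projective permutations. We give a proof that needs only linear algebra
in dimension two. We attach to the function a two-dimensional space of semilinear
maps, and compare coefficients in the trace of their $l$-th powers. The argument
covers every $l\ge2$. For $l=2$ it produces functions that have to be added to the
list.
\end{abstract}

\maketitle

\section{Introduction}

Almost perfect nonlinear (APN) functions are the mappings of $\f{2}^n$ with the
lowest possible differential uniformity. Browning, Dillon, McQuistan and Wolfe
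\cite{BDMW} obtained an APN permutation in dimension six from the Kim function
\[
\kappa_\alpha:\f{64}\to\f{64},\qquad X\mapsto X^3+X^{10}+\alpha X^{24},
\qquad\text{where }\ \alpha^6+\alpha^4+\alpha^3+\alpha+1=0 .
\]
In coordinates over $\f{8}$ this function is $(2,2)$-biprojective (the definitions
are in Section~\ref{sec_2}). Carlet \cite[Section 3.7]{Carlet} asked for further APN
functions of the same shape, and G\"olo\u{g}lu \cite{G} answered the question by
classifying them. The purpose of this paper is to give a short and elementary proof
of that classification.

\begin{theorem}\label{thm_main}
Let $0<k<l$, $q=2^k$, $r=2^l$ and $\LL=\f{r}$. A $(q,q)$-biprojective function
$F:\LL\times\LL\to\LL\times\LL$ is APN if and only if $\gcd(k,l)=1$ and one of the
following holds:
\begin{enumerate}
\item $l$ is even, and $F\GLEQ G_{q+1}$ or $F\GLEQ G_{q+r}$;
\item $l$ and $k$ are odd, and $F\GLEQ G_{q+1}$;
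\item $l$ is odd, $k$ is even, and $F\GLEQ G_{q+r}$;
\item $l=3$ and $F\GLEQ\kappa$ for a Kim function $\kappa$;
\item $l=2$ and $F\GLEQ(x^3+by^3,\ x^2y+dy^3)$ with $b\in\f{4}\setminus\f{2}$ and
$d\in\f{2}$.
\end{enumerate}
\end{theorem}

Some comments on the statement and its proof are in order.
\begin{itemize}
\item The relation $\GLEQ$ is equivalence under $\GL(2,\LL)\times\GL(2,\LL)$, and
$G_s$ is the Gold function $X\mapsto X^s$ on $\f{r^2}$.

\item A Kim function is any of the conjugates $\kappa_\alpha$ if $k=1$, and any of
their fourth powers if $k=2$. The fourth power makes the function
$(4,4)$-biprojective, and the conjugates are needed because they form three classes
under $\GLEQ$ (Remark~\ref{rem_small}).

\item For $l\ge3$ this is \cite[Theorem 1.1]{G}. Part (5) is missing there, and it
cannot be omitted (Remark~\ref{rem_small}). The propositions from which the theorem
is deduced in \cite{G} assume $l>3$. The omission has no effect on the consequences
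for CCZ-equivalence.

\item The only results on APN functions that we quote are that $\kappa_\alpha$ is
APN \cite{BDMW}, and that $X^{2^i+1}$ is APN on $\f{2^n}$ if and only if
$\gcd(i,n)=1$ \cite{Gold,Nyberg}. They enter in the last subsection, after the
candidates have been found.
\end{itemize}

The case $k=1$, $l\ge4$ is due to Li, Li, Helleseth and Qu \cite{LLHQ}, who used the
Hasse--Weil bound, and to Chase and Lison\v{e}k \cite{CL}. The only proof for general
$k$ that we know of is the one in \cite{G}. It sorts the $\LL$-linear combinations
of the two components of $F$ into orbits, using \cite{BTT,GK} for the forms without
zeroes. It then excludes one family by means of the Dillon--Dobbertin difference
sets \cite{DD}, and treats the remaining ones, separately for even and odd $l$, by
means of the classification of fractional projective permutations \cite{GFFA} (see
also Ding and Zieve \cite{DZ}). None of these results is used here.

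We work with the annihilator of the components instead of their span. This is a
space $K$ of semilinear maps of $\LL^2$, and the APN property becomes a restriction
on the number of lines that a member of $K$ may leave invariant. The parity of that
number is given by the trace of the $l$-th power. For an APN function, this trace
turns out to vanish at all but at most four members of $K$, up to scalars, and a few
of its coefficients then determine $K$.

The use of the group $\GL(2,\LL)\times\GL(2,\LL)$ and the idea of counting zeroes
along a pencil of forms come from \cite{G}, and the family $F_{b,d}$ below
corresponds to the case $f=(0,0,1,0)_q$ of that paper. Encoding a product by a space
of matrices is familiar from semifield theory \cite{Knuth}. Lemma~\ref{lem_trace}
is known in substance: the root counts are Bluher's \cite{Bluher}, and McGuire and
Sheekey \cite{MS} showed how to read them from the $l$-th power of a semilinear map
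(see also \cite{LB}). We include a proof. What we add is the criterion of
Proposition~\ref{prop_apn} and the comparison of coefficients in
Lemma~\ref{lem_coeff}, which is in the spirit of Hermite's criterion.

Section~\ref{sec_2} fixes the notation. In Section~\ref{sec_3} we introduce the space
$K$ and describe equivalence in terms of it. Section~\ref{sec_4} contains the two
lemmas on traces, and Theorem~\ref{thm_main} is proved in Section~\ref{sec_5}.

\section{Preliminaries}\label{sec_2}

We keep the notation of Theorem~\ref{thm_main}; in particular $r\ge4$. Put
$V=\LL\times\LL$. A \textbf{line} is a one-dimensional $\LL$-subspace of $V$, and
\emph{linear} means $\LL$-linear.

\begin{definition}
A function $F:V\to V$ is \textbf{$(q,q)$-biprojective} if both of its components are
linear combinations of $x^{q+1}$, $x^qy$, $xy^q$ and $y^{q+1}$. We write $F\GLEQ F'$
if $F'=A_1\circ F\circ A_2$ with $A_1,A_2\in\GL(2,\LL)$.
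\end{definition}

Since $q+1<r$, the four monomials are linearly independent as functions. The function
$F$ is \textbf{APN} if $F(v+u)+F(v)=w$ has at most two solutions $v$ for all $u\ne0$
and all $w$. As $v\mapsto F(u+v)+F(u)+F(v)$ is additive, this means that
\begin{equation}\label{eq_apn}
F(u+v)+F(u)+F(v)\ne0\qquad\text{for all distinct nonzero }u,v\in V .
\end{equation}

Let $[u,v]$ be the determinant of $u,v\in V$. We identify $V$ with $\EE=\f{r^2}$
through a basis $(\xi,1)$ with $\xi+\xi^r=1$, so that $[X,W]=XW^r+X^rW$. The choice
of basis does not affect the $\GLEQ$-class of a function on $\EE$.

\subsection{The Frobenius map}
Suppose that $\gcd(k,l)=1$. Then $x\mapsto x^q$ generates the Galois group of
$\LL/\f{2}$, and $x\mapsto x^{q-1}$ permutes $\LLx$. For
$S\subseteq I=\{0,\dots,l-1\}$ put
\[
x^S=\prod_{i\in S}x^{q^i}.
\]
These $r$ functions on $\LL$ are $1,x,\dots,x^{r-1}$ in some order, so they are
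linearly independent. The norm $\Norm(x)=x^I$ equals $1$ for every $x\ne0$. The
absolute trace is $\tr(x)=\sum_{i\in I}x^{q^i}$.

\subsection{Semilinear maps}
An additive map $\phi:V\to V$ is \textbf{semilinear} if $\phi(cv)=c^q\phi(v)$ for
all $c\in\LL$. Thus $\phi(v)=Mv^{(q)}$ for a $2\times2$ matrix $M$, where $(q)$
denotes the entrywise $q$-th power. These maps form a four-dimensional $\LL$-space
$\Sem$. The composition of $l$ of them, with matrices $M_0,\dots,M_{l-1}$, is linear
and has matrix
\[
M_0M_1^{(q)}\cdots M_{l-1}^{(q^{l-1})}.
\]
We write $\Tr$ for the trace of a linear map. We write $n(\phi)$ for the number of
\textbf{invariant lines} of $\phi$, that is, of lines $\ell$ with
$\phi(\ell)\subseteq\ell$.

\section{The action of $\GL(2,\LL)$}\label{sec_3}

For $u,v\in V$ define $u\otimes v\in\Sem$ by
\[
(u\otimes v)(w)=[u,w]^q\,v .
\]
This expression is semilinear in $u$ and linear in $v$. For $v=(x,y)$, the matrix of
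$v\otimes v$ is
\begin{equation}\label{eq_matrix}
\mat{xy^q}{x^{q+1}}{y^{q+1}}{x^qy}.
\end{equation}
Hence for every $(q,q)$-biprojective $F$ there is a unique linear map
$\beta_F:\Sem\to V$ with $F(v)=\beta_F(v\otimes v)$. Likewise,
$(u,v)\mapsto\beta_F(u\otimes v)$ is the only map that is semilinear in $u$, is
linear in $v$, and equals $F(v)$ when $u=v$.

\begin{definition}
The \textbf{kernel space} of $F$ is $K_F=\ker\beta_F\subseteq\Sem$.
\end{definition}

\begin{lemma}\label{lem_equiv}
We have $F\GLEQ F'$ if and only if $K_{F'}=A^{-1}K_FA$ for some $A\in\GL(2,\LL)$.
\end{lemma}

\begin{proof}
Two linear maps $\Sem\to V$ have the same kernel exactly when they differ by an
element of $\GL(2,\LL)$ on the left. Moreover
$Av\otimes Av=(\det A)^q\,A(v\otimes v)A^{-1}$, so $K_{F\circ A}=A^{-1}K_FA$.
\end{proof}

We will need the kernel spaces of two families. Every semilinear map of $V=\EE$ can
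be written uniquely as $W\mapsto a_0W^q+a_1W^{qr}$ with $a_0,a_1\in\EE$, since these
are $r^4$ distinct members of $\Sem$. For $X\otimes X$ we find $a_0=X^{qr+1}$ and
$a_1=X^{q+1}$. Thus $\beta_F=a_1$ for $F=G_{q+1}$ and $\beta_F=a_0^r$ for
$F=G_{q+r}$, and
\begin{equation}\label{eq_gold}
K_{G_{q+1}}=\{W\mapsto aW^q:a\in\EE\},\qquad
K_{G_{q+r}}=\{W\mapsto aW^{qr}:a\in\EE\}.
\end{equation}
Next, for $b,d\in\LL$ let
\[
F_{b,d}(x,y)=(x^{q+1}+by^{q+1},\ x^qy+dy^{q+1}).
\]
By \eqref{eq_matrix}, its kernel space is spanned by the maps with matrices
\begin{equation}\label{eq_Fbd}
\mat1000\qquad\text{and}\qquad\mat0b1d .
\end{equation}

\section{Two lemmas on traces}\label{sec_4}

In this section $\gcd(k,l)=1$.

\begin{lemma}\label{lem_trace}
Let $\phi\in\Sem$ be nonzero.
\begin{enumerate}
\item If $\phi$ is invertible, then $n(\phi)\in\{0,1,3\}$. If $\phi$ is singular,
then $n(\phi)=1$ when $\phi$ is nilpotent, and $n(\phi)=2$ otherwise.
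\item $\Tr(\phi^l)=1$ if $n(\phi)$ is even, and $\Tr(\phi^l)=0$ if $n(\phi)$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\phi$ has an invariant line; for singular $\phi$ the kernel is
one. In a suitable basis $\phi$ has matrix $\smat ab0d$, and
$\Tr(\phi^l)=\Norm(a)+\Norm(d)$. The other invariant lines are spanned by the vectors
$(x,1)$ with $ax^q+dx=b$. If $ad\ne0$, the left side is additive and has exactly one
nonzero root, so there are $0$ or $2$ solutions. If exactly one of $a,d$ is zero,
there is one solution, and $\phi$ is singular but not nilpotent. If $a=d=0$, there is
no solution, and $\phi$ is nilpotent. Both claims follow in each case.

Now let $n(\phi)=0$, so that the matrix $M$ of $\phi$ is invertible. The matrix $A$
of $\phi^l$ has determinant $\Norm(\det M)=1$. Since $\phi^l$ commutes with $\phi$,
we have $AM=MA^{(q)}$, whence $\Tr(A)\in\f{2}$. If $\Tr(A)=0$, then $A$ has
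eigenvalue $1$ and fixes some $w\ne0$. For every $c\in\LL$, the vector
\[
\sum_{i\in I}\phi^i(cw)=\sum_{i\in I}c^{q^i}\phi^i(w)
\]
is then fixed by $\phi$. It is nonzero for some $c$, because the functions $c^{q^i}$
are linearly independent. This contradicts $n(\phi)=0$, so $\Tr(A)=1$.
\end{proof}

Given $\phi,\psi\in\Sem$ and $S\subseteq I$, let $w_S$ be the composition of $l$
factors, numbered $0,\dots,l-1$ from the left, with $\psi$ in the positions that
belong to $S$ and $\phi$ elsewhere.

\begin{lemma}\label{lem_coeff}
Let $\phi,\psi\in\Sem$ be linearly independent, and let
$Z=\{z\in\LL: n(z\phi+\psi)\text{ is even}\}$. Then
\[
\Tr(w_S)=\sum_{a\in Z}a^S\qquad\text{for every }S\subsetneq I .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_trace}, $z\mapsto\Tr((z\phi+\psi)^l)$ is the indicator function of
$Z$, which is $\sum_{a\in Z}(1+\Norm(z+a))$. Expanding both expressions gives
\[
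\sum_{S\subseteq I}\Tr(w_S)\,z^{I\setminus S}
=|Z|+\sum_{S\subseteq I}\Bigl(\sum_{a\in Z}a^S\Bigr)z^{I\setminus S}
\qquad(z\in\LL).
\]
Compare the coefficients of $z^{I\setminus S}$.
\end{proof}

\section{The classification}\label{sec_5}

We begin by expressing the APN property in terms of the kernel space.

\begin{proposition}\label{prop_apn}
A $(q,q)$-biprojective function $F$ is APN if and only if $\gcd(k,l)=1$ and no
nonzero member of $K_F$ is nilpotent or has three invariant lines. In that case
$\dim K_F=2$.
\end{proposition}

\begin{proof}
Condition \eqref{eq_apn} says that $K_F$ contains none of the maps
$\theta=u\otimes v+v\otimes u$ with $u,v$ distinct and nonzero.

If $v=cu$ with $c\notin\f{2}$, then $\theta=(c+c^q)\,u\otimes u$. When $\gcd(k,l)>1$
this is zero for some $c$, and $F$ is not APN. So let $\gcd(k,l)=1$. Then these maps
$\theta$ are, up to nonzero scalars, the maps whose kernel and image are the same
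line $\LL u$. These are exactly the nonzero nilpotent maps.

If $u,v$ is a basis, then $[u,v]^{-q}\theta$ is the semilinear map that fixes $u$ and
$v$. It has three invariant lines, spanned by $u$, $v$ and $u+v$. Conversely, a map
with three invariant lines is invertible by Lemma~\ref{lem_trace}. Each of these
lines contains a nonzero fixed vector, because $x\mapsto x^{q-1}$ permutes $\LLx$.
So the map fixes a basis. This proves the criterion.

Finally, if $F$ is APN and $u\ne0$, then $v\mapsto\beta_F(u\otimes v+v\otimes u)$
takes $r^2/2>r$ values. Hence $\beta_F$ is onto and $\dim K_F=2$.
\end{proof}

From now on $\gcd(k,l)=1$. By Lemma~\ref{lem_trace}, an invertible member of the
kernel space of an APN function has at most one invariant line. We distinguish two
cases, according to whether the kernel space has a nonzero singular member.

\subsection{The nonsingular case}

\begin{proposition}\label{prop_gold}
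If $F$ is APN and all nonzero members of $K=K_F$ are invertible, then
$F\GLEQ G_{q+1}$ or $F\GLEQ G_{q+r}$.
\end{proposition}

\begin{proof}
For $v\ne0$, the linear form $\phi\mapsto[\phi(v),v]$ vanishes at some nonzero member
of $K$. So each of the $r+1$ lines is invariant under a nonzero member of $K$. Up to
scalars there are $r+1$ such members, each with at most one invariant line. Hence
each has exactly one.

Let $\phi,\psi$ be a basis of $K$. Then $Z=\emptyset$ in Lemma~\ref{lem_coeff}, so
$\Tr(w_S)=0$ for $S\ne I$; for $w_I=\psi^l$ the same holds by Lemma~\ref{lem_trace}.
Any composition of $l$ members of $K$ is a linear combination of the $w_S$. Therefore
\begin{equation}\label{eq_zero}
\Tr(\phi_1\phi_2\cdots\phi_l)=0\qquad\text{for all }\phi_1,\dots,\phi_l\in K .
\end{equation}

The linear map $A=\psi\phi^{-1}$ has no eigenvalue in $\LL$, so $\LL+\LL A$ is a
field of order $r^2$, over which $V$ has dimension one. After a conjugation we may
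thus assume that $V=\EE$ and $K=\EE\phi$, where $\EE$ acts by multiplication. Write
$\phi(W)=a_0W^q+a_1W^{qr}$ and fix $c\in\EE\setminus\LL$. The map
$\phi c:W\mapsto\phi(cW)$ has coefficients $a_0c^q$ and $a_1c^{qr}$, and
$c^q\ne c^{qr}$.

Suppose that $a_0a_1\ne0$. Then $\phi$ and $\phi c$ are independent over $\EE$, so
every $\eta\in\Sem$ equals $c_1\phi+c_2\phi c$ for some $c_1,c_2\in\EE$. By
\eqref{eq_zero},
\[
\eta\phi^{l-1}=(c_1\phi)\phi^{l-1}+(c_2\phi)(c\phi)\phi^{l-2}
\]
has trace zero. This is absurd, since $\phi$ is invertible and so every linear map of
$V$ has the form $\eta\phi^{l-1}$. Hence $a_0a_1=0$, and $K$ is one of the spaces in
\eqref{eq_gold}. Apply Lemma~\ref{lem_equiv}.
\end{proof}

\subsection{The singular case}

Fix $b,c,d\in\LL$, not all zero, and let $\varepsilon$ and $\psi_z$ ($z\in\LL$) be
the semilinear maps with matrices
\[
\mat1000\qquad\text{and}\qquad\mat zbcd .
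\]
The line spanned by $(x,1)$ is invariant under $\psi_z$ when $zx^q+b=x(cx^q+d)$. For
$x\ne0$ this holds for exactly one $z$. The line spanned by $(0,1)$ is invariant
under all $\psi_z$ if $b=0$, and under none otherwise. The same is true of $(1,0)$
and $c$. Consequently
\begin{equation}\label{eq_count}
\sum_{z\in\LL}n(\psi_z)=r-1\ \text{ if }bc\ne0,\qquad
\sum_{z\in\LL}n(\psi_z)\ge2r-1\ \text{ if }bc=0 .
\end{equation}

\begin{proposition}\label{prop_normal}
If $F$ is APN and $K_F$ has a nonzero singular member, then $F\GLEQ F_{b,d}$ for some
$b\in\LLx$ and $d\in\{0,1\}$.
\end{proposition}

\begin{proof}
The singular member is not nilpotent, so its image and kernel are distinct lines.
After conjugating and scaling we may assume that it is $\varepsilon$, and then $K_F$
is spanned by $\varepsilon$ and $\psi_0$ for some $b,c,d$. Suppose that $bc=0$. Then
$d\ne0$, since otherwise $\psi_0$ is nilpotent. So $\psi_z$ is invertible for all
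$z\ne0$, and $\sum_z n(\psi_z)\le r+1<2r-1$, contrary to \eqref{eq_count}. Thus
$bc\ne0$. Scaling $\psi_0$ we get $c=1$, and $F\GLEQ F_{b,d}$ by \eqref{eq_Fbd}. If
$d\ne0$, substitute $\lambda x$ for $x$, where $\lambda^q=d$, and rescale the two
components to obtain $d=1$.
\end{proof}

\begin{proposition}\label{prop_Fbd}
Let $b\in\LLx$ and $d\in\{0,1\}$. Then $F_{b,d}$ is APN if and only if
\begin{itemize}
\item $l=3$, $d=1$ and $b^3+b^2+1=0$, or
\item $l=2$ and $b\notin\f{2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $c=1$ above. Up to scalars, the nonzero members of the kernel space are the maps
$\psi_z$ and the map $\varepsilon$, which has two invariant lines. If $d=0$, no
$\psi_z$ is singular. If $d=1$, only $\psi_b$ is singular; its kernel and image are
spanned by $(1,1)$ and $(b,1)$, so it is nilpotent exactly when $b=1$. Thus $F_{1,1}$
is not APN, and we may assume that $(b,d)\ne(1,1)$.

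Let $n_j$ be the number of $z$ with $n(\psi_z)=j$, and let $Z$ be the set of $z$ for
which $n(\psi_z)$ is even. By Lemma~\ref{lem_trace} and \eqref{eq_count} we have, as
integers,
\[
n_2=d,\qquad n_0+n_1+n_2+n_3=r,\qquad n_1+2n_2+3n_3=r-1 .
\]
Hence $|Z|=n_0+n_2=1+2d+2n_3$, and Proposition~\ref{prop_apn} gives
\begin{equation}\label{eq_Z}
F_{b,d}\text{ is APN}\iff n_3=0\iff|Z|=1+2d .
\end{equation}

\begin{itemize}
\item $l\ge4$.

Apply Lemma~\ref{lem_coeff} with $\phi=\varepsilon$ and $\psi=\psi_0$ to the sets
$S=\{0\}$, $\{0,1\}$, $\{0,2\}$ and $\{0,1,2\}$. The word $w_S$ ends in
$\varepsilon$, so with $M=\smat0b1d$ its trace is the upper left entry of
\[
M,\qquad MM^{(q)},\qquad M\smat1000M^{(q^2)},\qquad MM^{(q)}M^{(q^2)},
\]
respectively. We obtain
\begin{equation}\label{eq_sums}
\sum_{a\in Z}a=0,\qquad\sum_{a\in Z}a^{1+q}=b,\qquad
\sum_{a\in Z}a^{1+q^2}=0,\qquad\sum_{a\in Z}a^{1+q+q^2}=bd .
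\end{equation}
Suppose that $F_{b,d}$ is APN. If $d=0$, then $|Z|=1$, and the first two equations
give $b=0$, a contradiction. If $d=1$, then $|Z|=3$, and the first equation gives
$Z=\{a,\omega a,(1+\omega)a\}$ with $a\ne0$ and $\omega\notin\f{2}$. The third
equation becomes $a^{1+q^2}(\omega+\omega^{q^2})=0$. As $\gcd(2k,l)\le2$, this forces
$\omega\in\f{4}\setminus\f{2}$, so $Z=a\f{4}^\times$. On $\f{4}$ we then have
$x^q=x^2$ and $x^{1+q+q^2}=x$. The last equation therefore reads
$b=a^{1+q+q^2}(1+\omega+\omega^2)=0$, again a contradiction.

\item $l=3$.

By Lemma~\ref{lem_trace}, the indicator function of $Z$ is $\Tr(\psi_z^3)$.
Multiplying the three matrices gives
\[
\Tr(\psi_z^3)=\Norm(z)+\tr(bz^{q^2})+d\,(1+\tr(b)).
\]
So $|Z|=3$ if $d\,(1+\tr(b))=0$, and $|Z|=5$ otherwise. Thus \eqref{eq_Z} holds
exactly when $d=1$ and $\tr(b)=1$. The elements $b\ne1$ of trace $1$ in $\f{8}$ are
the roots of $T^3+T^2+1$.

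\item $l=2$.

Here $\Tr(\psi_z^2)=\Norm(z)+\tr(b)+d$. So $|Z|=1$ if $\tr(b)\ne d$, and $|Z|=3$
otherwise. For both values of $d$, \eqref{eq_Z} holds exactly when $\tr(b)=1$, that
is, when $b\notin\f{2}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

By Propositions \ref{prop_apn}--\ref{prop_Fbd}, $F$ is APN if and only if
$\gcd(k,l)=1$ and $F$ is equivalent either to one of $G_{q+1}$, $G_{q+r}$ that is
APN, or to a function listed in Proposition~\ref{prop_Fbd}. Since
$q+r=q(1+2^{l-k})$, the criterion for Gold functions shows that $G_{q+1}$ is APN
exactly when $k$ is odd, and $G_{q+r}$ exactly when $l-k$ is odd. This gives parts
(1)--(3). Part (5) is the case $l=2$ of Proposition~\ref{prop_Fbd}.

It remains to recognize the three functions $F_{b,1}$ for $l=3$ as the Kim functions.
Let $k=1$. For $F=\kappa_\alpha$ we have
\[
\beta_F(X\otimes Y)=X^2Y+X^2Y^8+\alpha X^{16}Y^8 .
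\]
Since $(T^6+T^4+T^3+T+1)(T^2+T+1)=T^8+T^7+1$, we get
$\beta_F(1\otimes\alpha)=\alpha+\alpha^8+\alpha^9=0$. So the kernel space of the APN
function $\kappa_\alpha$ has a nonzero singular member, and
$\kappa_\alpha\GLEQ F_{b,1}$ for some root $b$ of $T^3+T^2+1$. The map
$s:X\mapsto X^2$ is the coordinatewise squaring followed by an element of
$\GL(2,\LL)$. Conjugating by $s$ thus gives $\kappa_{\alpha^2}\GLEQ F_{b^2,1}$, and
so all three roots occur. This proves the theorem for $l=3$, $k=1$.

Finally, on $\f{8}\times\f{8}$ the map $F\mapsto s^2\circ F$ is a bijection from the
$(2,2)$-biprojective to the $(4,4)$-biprojective functions, because
$(x^2y)^4=xy^4$ and $(x^3)^4=x^5$. It respects $\GLEQ$ and the APN property, and it
sends $G_3$ to $G_{4+8}$ and $\kappa_\alpha$ to its fourth power. This settles $l=3$,
$k=2$. \qed

\begin{remark}\label{rem_small}
No function $F_{b,d}$ is $\GLEQ$-equivalent to $G_{q+1}$ or $G_{q+r}$, since the
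spaces \eqref{eq_gold} have no nonzero singular member. So part (5) is not contained
in part (1). As a direct check of part (5), note that the first component of
$F_{b,d}(u+v)+F_{b,d}(u)+F_{b,d}(v)$ at $u=(x_0,y_0)\ne0$, $v=(x,y)$ is
$\tr(x_0^2x)+b\,\tr(y_0^2y)$. Both components therefore vanish only if
$\tr(x_0^2x)=\tr(y_0^2y)=x_0^2y+x^2y_0=0$, which leaves $v\in\{0,u\}$. Like every APN
function on $\f{16}$, these functions are CCZ-equivalent to $X^3$ \cite{BL}.

For $l=3$, the two singular members of the kernel space of $F_{b,1}$ have (kernel,
image) equal to $(0,\infty)$ and $(1,b)$ in the coordinate $x/y$. The cross-ratio of
these four points determines $b$ and does not change when the two pairs are exchanged.
By Lemma~\ref{lem_equiv}, the Kim functions form exactly three $\GLEQ$-classes.
\end{remark}

\end{document}
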